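# The non-stationary phase of the No-U-Turn Sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** The No-U-Turn Sampler (NUTS) is the default Markov chain Monte Carlo method in much statistical software. Its cost in high dimension $d$ has been estimated for Gaussian targets and, under a condition on the U-turn times, for log-concave targets from a warm start. We study cold starts, whose density relative to the target may be exponentially large in $d$. Our targets need not be of product form or log-concave, and we assume nothing about the U-turn times. For targets with $r$ bounded derivatives in a suitable norm, and for all step sizes $h$ up to order $d^{-1/4}$, NUTS mixes within $d^{1/(r+1)}(1+h^2d)$ transitions, up to logarithms. This holds for both multinomial and biased progressive selection. A Gaussian lower bound shows that the factor $1+h^2d$ is necessary. For smooth targets the optimal worst-case cost of the non-stationary phase is therefore $d^{1/2+o(1)}$ gradient evaluations, while the usual tuning $h\approx d^{-1/4}$ costs about $d^{3/4}$.

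## 1. Introduction

### 1.1 Context

Hamiltonian Monte Carlo (HMC) samples from a measure $\pi$ on $\mathbb R^d$ by drawing a Gaussian velocity and following a leapfrog discretization, with step size $h$, of Hamilton's equations. NUTS [HG, Be] chooses the length of the trajectory by itself. It doubles the trajectory until a U-turn is detected, and then selects one of the computed points according to their energies. For HMC in stationarity, the choice $h\approx d^{-1/4}$ leads to a cost of $d^{1/4}$ gradient evaluations. This was shown for product targets in [BPRSS], and for non-product targets from a warm start in [CGJ].

A tuning which is optimal in stationarity may fail in the transient phase. For the Metropolis-adjusted Langevin algorithm (MALA) this was observed in [CRR] and studied for product targets in [JLM]. Kuntz, Ottobre and Stuart [KOS] treated non-product targets. Their key idea is that the logarithm of the acceptance ratio is, to leading order, the increment of a single scalar quantity. This scalar measures the distance from stationarity and obeys a closed equation, which determines the cost.

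Much less is known for NUTS. Invariance and qualitative ergodicity are proved in [DGKSV]. Bou-Rabee and Oberdörster [BO] obtained the first mixing bound. It concerns the standard Gaussian, started in a shell $||x|^2-d|\le\alpha$, with $h\lesssim\alpha^{-1/2}$ and a non-resonance condition on $h$. Further Gaussian results are in [O1, GKGDT]. Balasubramanian [Ba] treats strongly log-concave targets from a warm start, under a sign condition which forces all U-turns to occur at a common depth. These analyses keep the energy error small along the whole trajectory.

There are also results for HMC with a prescribed trajectory length. From a cold start, a cost of order $d^{11/12}$ is proved in [CDWY], and a lower bound of order $\sqrt{d/\log d}$ for fixed parameters is proved in [LST]. The accelerated bound of [Bo] uses a number of transitions proportional to the logarithm of the warmness, which is of order $d$ for a cold start. The bound of [O2] starts in a set of high probability. Zhang, Altschuler and Chewi [ZAC] avoid the transient phase of the adjusted chain by first running an unadjusted algorithm.

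In this paper we determine the cost of the transient phase of NUTS itself. To our knowledge, these are the first bounds of the correct order for NUTS from a cold start on non-Gaussian targets. They also appear to be the first mixing bounds for NUTS which allow the energy error along a typical trajectory to diverge with $d$.

### 1.2 Setting and the Main Result

Let $\pi\propto e^{-V}$. We assume a Gaussian isoperimetric inequality with constant $\kappa$; for strongly convex $V$ this is the condition number, up to a constant. We also assume that $V$ has $r\ge4$ derivatives which are bounded in the sense of Assumption 2.1. Examples include product measures, logistic regression posteriors, lattice models and, when the change of measure is smooth, the targets of [KOS]. Let $N$ be the maximal number of points in a trajectory. In this subsection $\widetilde O$ hides logarithms and powers of a parameter $w$, which is at most logarithmic in all these examples.

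**Main Result.** *Let the initial law have density at most $e^{\widetilde O(d)}$ with respect to $\pi$. For every $h\le d^{-1/4}/\widetilde O(1)$ and every $N\ge1/h$, NUTS reaches any fixed total variation accuracy within*
$$\widetilde O\big(\kappa\,d^{1/(r+1)}(1+h^2d)\big)$$
*transitions. At the largest admissible step size the factor $d^{1/(r+1)}$ is absent. On the standard Gaussian, order $h^2d/\log N$ transitions and order $h^{-1}+hd/\log d$ gradient evaluations are necessary. No tuning, even an adaptive one, succeeds with fewer than order $\sqrt{d/\log d}$ gradient evaluations.*

The precise statements are Theorems 4.1 and 4.2.

**Remark 1.1.**

- If $Nh\asymp1$ and the target is smooth, the worst-case cost is $d^{o(1)}(h^{-1}+hd)$. It is minimized near $h=d^{-1/2}$, and is about $d^{3/4}$ at the stationary tuning.
- The optimal exponent can also be reached by capping the tree depth. For any admissible $h\ge d^{-1/2}$, Theorem 4.1 with $N\asymp1/(h\sqrt\Lambda)$ gives the cost $\widetilde O(\kappa d^{1/2+1/(2r+2)})$. At the largest step size it gives $\widetilde O(\kappa\sqrt d)$.
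- The bound on transitions holds however large $N$ is. To bound gradient evaluations we multiply by $N$; we do not prove that a U-turn occurs earlier.
- The initial law must have a bounded density. Example 2.2 covers points blurred at any polynomial scale, but exact point masses are not covered.
- Sharpness refers to $d$ and $h$, in the worst case over targets and initial laws. We do not claim it for $\kappa$, or for the loss $d^{1/(r+1)}$ at finite $r$.

### 1.3 Structure of the paper

Section 2 describes the algorithm and the assumptions. Section 3 introduces the scalar with which we track the transient phase. Section 4 states the theorems and explains them heuristically. Section 5 reduces the upper bound to a statement about sets, and Section 6 analyses the energy error. Sections 7 and 8 complete the proofs. Some routine lemmas are proved in the appendices.

## 2. Notation, Algorithm, and Assumptions

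### 2.1 Notation

We write $\gamma=\mathcal N(0,I_d)$, $\Pi=\pi\otimes\gamma$ and $H(x,v)=V(x)+|v|^2/2$. The operator and Frobenius norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_{\rm F}$. The open $\delta$-neighbourhood of $A$ is $A^\delta$, and $F$ is the standard normal distribution function. The constants $c$ and $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend at most on $r$.

### 2.2 The Algorithm

Given $z=(x_0,v_0)$, the leapfrog trajectory $z_i=(x_i,v_i)$, $i\in\mathbb Z$, is defined by
$$p_i=v_i-\tfrac h2g_i,\qquad x_{i+1}=x_i+hp_i,\qquad v_{i+1}=p_i-\tfrac h2g_{i+1},\qquad g_i:=\nabla V(x_i).$$
Set $H_i=H(z_i)$. The map $z\mapsto z_i$ preserves Lebesgue measure. Replacing $v_0$ by $-v_0$ replaces $(x_i,v_i)$ by $(x_{-i},-v_{-i})$. For $i\ge1$,
$$x_i=x_0+ihv_0-h^2\sum_{l=0}^{i-1}c_{il}\,g_l,\qquad c_{il}\ge0,\quad\sum_lc_{il}=\frac{i^2}2,\tag{2.1}$$
where $c_{i0}=i/2$ and $c_{il}=i-l$ for $l\ge1$.

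An interval $[a,b]\subset\mathbb Z$ *turns* if $v_a\cdot(x_b-x_a)<0$ or $v_b\cdot(x_b-x_a)<0$.

Let $N\ge2$ be a power of two. The random directions of doubling are equivalent to a uniform offset $\omega\in\mathbb Z/N\mathbb Z$. The *blocks* are the intervals $\omega+2^la+\{0,\dots,2^l-1\}$ with $a\in\mathbb Z$ and $2^l\le N$. A block is *admissible* if none of its proper sub-blocks turns. The maximal admissible blocks partition $\mathbb Z$. The one containing $0$ is the *orbit* $\mathcal O$, which is what the doubling procedure returns. Computing it takes between $|\mathcal O|-1\ge1$ and $N-1$ leapfrog steps, each using one gradient evaluation.

For a block $I$ let $W(I)=\sum_{i\in I}e^{-H_i}$ and $b_I(i)=e^{-H_i}/W(I)$. We consider two selection kernels $R_I$ on $I$.

- *Multinomial:* $R_I(i,\cdot)=b_I$.
- *Biased progressive:* $R_{\{i\}}(i,\cdot)=\delta_i$. If $I$ has halves $I'\ni i$ and $I''$, then
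$$R_I(i,\cdot)=a\,b_{I''}+(1-a)R_{I'}(i,\cdot),\qquad a=1\wedge\frac{W(I'')}{W(I')}.\tag{2.2}$$

From $x_0$, NUTS draws $v_0\sim\gamma$, $\omega$ and $J\sim R_{\mathcal O}(0,\cdot)$, and moves to $x_J$. We call its kernel $P$. Every statement below holds for both selection rules.

Let $\widehat\Pi$ be the product of $\Pi$ and the uniform law of $\omega$, and let $\mathsf T^i(z,\omega)=(z_i,\omega-i)$.

**Lemma 2.1.** *We have $e^{-H_i}R_I(i,l)=e^{-H_l}R_I(l,i)$. The transition $(z,\omega)\mapsto\mathsf T^J(z,\omega)$ is $\widehat\Pi$-reversible, and $P$ is $\pi$-reversible.*

### 2.3 Assumptions

**Assumption 2.1.**

1. **Isoperimetry.** There is $\kappa\ge1$ such that, for all Borel $A$ and $\delta>0$,
$$F^{-1}(\pi(A^\delta))\ge F^{-1}(\pi(A))+\delta/\sqrt\kappa.\tag{2.3}$$
2. **Derivatives of $V$.** We have $V\in C^r$ with $r\ge4$. There are a seminorm $\|\cdot\|_*\le|\cdot|$ and $w\in[1,\sqrt d]$, with $\int\|v\|_*^2\,d\gamma\le w^2$, such that
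$$|\nabla^\nu V(x)[u_1,\dots,u_\nu]|\le|u_1|\,|u_2|\,\|u_3\|_*\cdots\|u_\nu\|_*,\qquad2\le\nu\le r.\tag{2.4}$$

Inequality (2.3) holds whenever $\nabla^2V\succeq I/\kappa$ [BL]. A constant on the right of (2.4) can be removed by a dilation of space, which changes $\kappa$ and $h$ by constant factors. Conditions of this kind on the third derivative go back to [MV].

**Example 2.1.**

(a) Let $V(x)=\frac12x^{\sf T}\Sigma^{-1}x+\sum_{a=1}^{m}f_a(y_a\cdot x)$ be strongly convex. Suppose that $\sum_ay_ay_a^{\sf T}\preceq I$, and that $\|\Sigma^{-1}\|$ and the derivatives of the $f_a$ of orders $2,\dots,r$ are bounded. Then (2.4) holds up to a constant, with $\|u\|_*=\max_a|y_a\cdot u|$ and $w\lesssim\sqrt{\log 2m}$.

(b) In whitened coordinates the targets of [KOS] have $V(x)=|x|^2/2+\Psi(\mathcal C^{1/2}x)$, where $\mathcal C$ is a covariance of finite trace in a Hilbert space $\mathcal H^s$. Suppose the derivatives of $\Psi$ of orders $1,\dots,r$ are bounded on $\mathcal H^s$. Taking $\|u\|_*$ proportional to $\|\mathcal C^{1/2}u\|_s$ gives a bounded $w$. Also $\kappa$ is bounded, because a log-Lipschitz perturbation of $\gamma$ is an image of $\gamma$ under a map with dimension-free Lipschitz constant [FMS].

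**Example 2.2.** Suppose $I/\kappa\preceq\nabla^2V\preceq I$, with minimizer $x_*$. For $\varsigma^2\le1/2$, comparison of densities gives $\mathcal N(y,\varsigma^2I)\le M\pi$ with $\log M=\frac d2\log(\kappa/\varsigma^2)+|y-x_*|^2$.

**Lemma 2.2.** *Under Assumption 2.1,*
$$\|\nabla^2V(x)-\nabla^2V(y)\|_{\rm F}\le w|x-y|,\tag{2.5}$$
*and $\pi(|\nabla V|>4\sqrt D)\le e^{-3D}$ for every $D\ge d$.*

Both lemmas are essentially known, and are proved in Appendix A.

## 3. A Scalar Measure of Non-stationarity

The scalar used in [KOS] is a normalized squared norm. For general targets we use a functional of the law instead. Let $\eta(s)=-s\log s-(1-s)\log(1-s)$, and for bounded $f\ge0$ set
$$\mathcal K(f)=\int_0^\infty\eta\big(\pi(f>\lambda)\big)\,d\lambda .$$
This is a weighted integral of the Lovász–Simonovits curve [LS]. The use of a concave function of level sets comes from the theory of evolving sets [MP, Mo].

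**Lemma 3.1.** *Let $\mu=f\pi$ be a probability measure with $f\le M$. Then*
$$2\|\mu-\pi\|_{\rm TV}\le\mathcal K(f)\le1+\log M,\qquad\mathcal K(Pf)\le\int_0^M\mathcal K\big(P\mathbf 1_{\{f>\lambda\}}\big)\,d\lambda .$$

*Proof.* Direct integration gives $\eta(s)=\int_0^1\frac{s\wedge u-su}{u(1-u)}du$. Also
$$\int_0^\infty(\pi(f>\lambda)\wedge u)\,d\lambda=\sup_{\pi(A)=u}\int_Af\,d\pi.$$
Hence, for every bounded $f\ge0$,
$$\mathcal K(f)=\int_0^1\frac{G_f(u)}{u(1-u)}\,du,\qquad G_f(u)=\sup_{\pi(A)=u}\int_A(f-\pi(f))\,d\pi .$$
Since $G_f(u)$ is a supremum of linear functionals of $f$, the last claim follows from $Pf=\int_0^MP\mathbf 1_{\{f>\lambda\}}d\lambda$.

The function $G_f$ is concave and nonnegative, with maximum $\|\mu-\pi\|_{\rm TV}$. Its integral is thus at least half this maximum, and $u(1-u)\le1/4$ gives the lower bound. By Jensen's inequality, $\mathcal K(f)\le M\eta(1/M)\le1+\log M$. ∎

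## 4. Main Theorems and Heuristics of Proofs

**Theorem 4.1.** *Let Assumption 2.1 hold. There are $c,C>0$, depending only on $r$, with the following property. Let $\mu\le M\pi$ be a probability measure, $\varepsilon\in(0,1/2)$ and $N\ge4$. Let $h\in(0,1]$ and $D$ satisfy*
$$D\ge C\Big(d+\log\frac{\kappa M}{\varepsilon h}\Big),\qquad h\le c\,w^{-2}d^{1/4}D^{-1/2}.\tag{4.1}$$
*Set*
$$\beta=h^2\sqrt D,\qquad\Lambda=w^2\Big(\frac Dd+h^2D\,\beta^{-2/(r+1)}\Big).$$
*Then $\|\mu P^k-\pi\|_{\rm TV}\le\varepsilon$ whenever*
$$k\ge C\kappa\Big(\Lambda+\frac1{(Nh)^2}\Big)\log\frac D\varepsilon .$$

Considering $h\ge D^{-1/2}$ and $h<D^{-1/2}$ separately shows that $h^2D\beta^{-2/(r+1)}\le D^{1/(r+1)}(1+h^2D)$. With $D=\widetilde O(d)$, this gives the upper bound in the Main Result.

**Theorem 4.2.** *Let $d\ge2$, $\pi=\gamma$ and $\mu=\mathcal N(0,I/2)$, so that $M=2^{d/2}$. Let $Y$ be the state of the chain after the last transition completed within a budget of $\mathsf B$ leapfrog steps. There are universal $c,C>0$ such that:*

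1. *For all $h$, $N$ and $k$,*
$$\|\mu P^k-\pi\|_{\rm TV}\ge1-\frac Cd-\frac{Ck\log(2N)}{h^2d}.$$
2. *If $h\le1$, $Nh\ge1$ and $\mathsf B\le c\max\{1/h,\ hd/\log d\}$, then $\|{\rm Law}(Y)-\pi\|_{\rm TV}\ge1-C/d$.*
3. *The conclusion of part 2 holds if $\mathsf B\le c\sqrt{d/\log d}$, even when $h>0$ and $N$ are chosen before each transition as arbitrary functions of the past.*

The rest of this section is informal.

### 4.1 Heuristic analysis of the energy error

For $\pi=\gamma$ put $S(x)=|x|^2/d$. The identity which drives [KOS] holds along the entire leapfrog trajectory:
$$H_i-H_0=\frac{h^2d}8\big(S(x_i)-S(x_0)\big)\approx\frac{h^2d}8\big(1-S(x_0)\big)\sin^2(ih).$$
If $S(x_0)<1$, the weights remain comparable only for a time $t\approx1\wedge(h\sqrt d)^{-1}$. However long the orbit is, one transition raises $S$ by about $t^2$. This suggests $t^{-2}\approx1+h^2d$ transitions.

For general $V$ the one-step errors still telescope, up to a remainder. Lemma 6.2 shows that the energy is nearly constant over the same time $t$, except for a set of velocities of probability $e^{-t^2d}$.

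### 4.2 Heuristic derivation of the decay of $\mathcal K$

Start the chain from a set of measure $e^{-L}$. A conductance bound lowers $L$ by at most a constant per step, so it cannot give fewer than $d$ transitions from a cold start. We need a decrease of order $t^2L$, which may be much larger than one.

The selected point may lie far along the orbit, where we know nothing about the dynamics. There are, however, only two possibilities. If the energy is nearly constant around that point, then the output is spread over a stretch of trajectory of duration $t$, and isoperimetry prevents it from staying in a small set. If not, then the output velocity lies in a set of probability $e^{-t^2d}$. Since the transition preserves $\Pi$, the output positions must then fill a correspondingly larger set. Thus a large energy error at the selected point also produces progress.

## 5. Level Set Argument

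In Sections 5–7 we work under the hypotheses of Theorem 4.1. Let $c_0\le1/4$ be a small constant, fixed in Proposition 6.3. Let $n$ be the largest power of two such that $nh\le c_0\Lambda^{-1/2}$ and $2n\le N$.

By (4.1) we have $\beta\le c^2w^{-4}$ and $h^2\Lambda\le2c^2$. Hence $n\ge2$ if $c$ is small relative to $c_0$. Put
$$t=nh,\qquad j=n/2,\qquad\theta=t^2/\kappa .$$
Then $\theta^{-1}\lesssim\kappa(\Lambda+(Nh)^{-2})$ and $e^{-2D}\le\theta\le1$. The main estimate is the following.

**Proposition 5.1.** *There is a universal $c_*\in(0,1)$ such that*
$$\mathcal K(P\mathbf 1_A)\le(1-c_*\theta)\,\eta(\pi(A))\qquad\text{whenever } e^{-D}\le\pi(A)\le1/2.$$

We prove it in Section 7, and show here that it implies Theorem 4.1.

Jensen's inequality gives $\mathcal K(P\mathbf 1_A)\le\eta(\pi(A))$ for every $A$. Both sides are unchanged when $A$ is replaced by its complement. Hence, for every $A$,
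$$\mathcal K(P\mathbf 1_A)\le(1-c_*\theta)\eta(\pi(A))+c_*\theta\,\eta(e^{-D}).$$
Write $\mu=f\pi$. By reversibility, $\mu P^k$ has density $P^kf\le M$. Lemma 3.1 then gives a closed recursion for $\mathcal K_k=\mathcal K(P^kf)$:
$$\mathcal K_{k+1}\le(1-c_*\theta)\mathcal K_k+c_*\theta M\eta(e^{-D}).$$
Therefore
$$2\|\mu P^k-\pi\|_{\rm TV}\le e^{-c_*\theta k}(1+\log M)+M\eta(e^{-D}).$$
The second term is at most $\varepsilon$ by (4.1). So is the first, for the stated values of $k$.

## 6. Preliminary Estimates and Analysis of the Energy Error

**Lemma 6.1.** *Let $h\le\tau\le1/2$ and $\rho=|v_0|+|g_0|$. For $|i|h\le\tau$,*
$$|g_i|\le2\rho,\qquad|x_i-x_0|\le2\tau\rho,\qquad|v_i-v_0|\vee|p_i-v_0|\le3\tau\rho .$$
*If $6\tau\rho\le|v_0|$, then no interval contained in $[-\tau/h,\tau/h]$ turns.*

*Proof.* By (2.1) and time reversal, $\max|x_i-x_0|\le\tau|v_0|+\frac{\tau^2}2\max|g_i|$. Also $|g_i|\le|g_0|+|x_i-x_0|$. These give the first two bounds, and summing the velocity increments gives the third.

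If $6\tau\rho\le|v_0|$, all the $v_i$ and $p_i$ lie within $30^\circ$ of $v_0$. Their inner products are then nonnegative, and $x_b-x_a=h\sum_{a\le i<b}p_i$. ∎

### 6.1 Energy Error

Expanding $|v_{i+1}|^2-|v_i|^2$ around $p_i$ gives
$$H_l-H_0=\frac{h^2}8\big(|g_l|^2-|g_0|^2\big)+\sum_{i=0}^{l-1}\zeta_i,\qquad\zeta_i=V(x_{i+1})-V(x_i)-\frac h2(g_i+g_{i+1})\cdot p_i .\tag{6.1}$$
The first term is the increment of a scalar, as in [KOS]. We bring the sum into a similar form, in the spirit of backward error analysis [HLW].

**Lemma 6.2.** *Let $\sigma=w+t\sqrt D$, and suppose $h\sigma\le1$. If $|\nabla V(x_0)|\le5\sqrt D$ and $v_0\sim\gamma$, then with probability at least $1-e^{-4\sigma^2}$,*
$$\max_{|l|\le2n}|H_l-H_0|\lesssim w^2(h^2\sigma^2+h^4D)+n(h\sigma)^r .\tag{6.2}$$

*Proof.* **Decomposition of the velocity.** The function $\xi\mapsto\nabla^3V(x_0)[\xi^{\otimes3}]$ is odd. By the Gaussian Poincaré inequality and (2.4), its second moment under $\gamma$ is at most $9\int|\xi|^2\|\xi\|_*^2\,d\gamma\lesssim dw^2$. By Chebyshev's inequality, for a large universal $C$ the symmetric set $\mathcal T$ defined by
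$$|\xi|\le C\sqrt d,\quad\|\xi\|_*\le Cw,\quad|g_0^{\sf T}\nabla^2V(x_0)\xi|\le C\sqrt D,\quad|\nabla^3V(x_0)[\xi^{\otimes3}]|\le Cw\sqrt d$$
has $\gamma(\mathcal T)\ge1/2$. By Gaussian concentration, with probability at least $1-e^{-4\sigma^2}$ there is $\xi\in\mathcal T$ with $|v_0-\xi|\le3\sigma$.

We work on this event. By symmetry it suffices to take $1\le l\le2n$. Put $\tau=lh\le2t$. Since $\sigma\le2\sqrt D$, Lemma 6.1 gives, for $0\le i\le l$,
$$|g_i|\lesssim\sqrt D,\qquad|x_i-x_0|+|p_i-\xi|\lesssim\sigma,\qquad|x_l-x_0-\tau\xi|\lesssim t\sigma,\qquad\sum_{i\le l}h|g_i|\lesssim\sigma .\tag{6.3}$$
We use $t\sqrt D\le\sigma$ and $1\le w\le\sigma$ throughout. The tensors in (2.4) are symmetric, so any two of their arguments may be the ones measured in the Euclidean norm.

**The gradient term.** Taylor's formula, (2.4) and (6.3) give
$$g_l-g_0=\tau\nabla^2V(x_0)\xi+O(t^2\sqrt D\,w+t\sigma).$$
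Hence $|g_0\cdot(g_l-g_0)|\lesssim\sigma^2w$. Since $|g_l-g_0|\lesssim\sigma$, we obtain $\big||g_l|^2-|g_0|^2\big|\lesssim\sigma^2w$.

**Telescoping.** Apply the Euler–Maclaurin formula to the derivative of $s\mapsto V(x_i+shp_i)$ on $[0,1]$. With numerical constants $a_\nu$,
$$\zeta_i=\sum_{\substack{2\le\nu<r\\ \nu\text{ even}}}a_\nu h^\nu\big(\nabla^\nu V(x_i)-\nabla^\nu V(x_{i+1})\big)[p_i^{\otimes\nu}]+O\Big(h^r\sup_y|\nabla^rV(y)[p_i^{\otimes r}]|\Big).\tag{6.4}$$
For fixed $\nu$ let $E_i=\nabla^\nu V(x_i)-\nabla^\nu V(x_0)$. By summation by parts, the coefficient of $a_\nu h^\nu$ in $\sum_{i<l}\zeta_i$ is
$$T_\nu=-E_l[p_{l-1}^{\otimes\nu}]+\sum_{i=1}^{l-1}\big(E_i[p_i^{\otimes\nu}]-E_i[p_{i-1}^{\otimes\nu}]\big),\qquad\text{where }p_i-p_{i-1}=-hg_i .$$

**The term $\nu=2$.** We have $\|E_i\|\le2$ and $|E_i\xi|\le|x_i-x_0|\,\|\xi\|_*\lesssim\sigma w$. Thus $|E_ip|\lesssim\sigma w$ whenever $|p-\xi|\lesssim\sigma$. With (6.3), this gives
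$$T_2=-\xi^{\sf T}E_l\xi+O(\sigma^2w).$$
Replacing $x_l$ by $x_0+\tau\xi$ changes $\xi^{\sf T}E_l\xi$ by $O(t\sigma|\xi|\,\|\xi\|_*)=O(\sigma^2w)$. Moreover,
$$\xi^{\sf T}\big(\nabla^2V(x_0+\tau\xi)-\nabla^2V(x_0)\big)\xi=\tau\nabla^3V(x_0)[\xi^{\otimes3}]+O(t^2Dw^2)=O(\sigma^2w^2).$$
So $|T_2|\lesssim\sigma^2w^2$.

**The terms $\nu\ge4$ and the remainder.** Let $p=\xi+u$ with $|u|\lesssim\sigma$. Expand by multilinearity, giving the Euclidean slots first to $g$, if present, and then to copies of $u$. Uniformly in $y$,
$$|\nabla^\nu V(y)[p^{\otimes\nu}]|\lesssim Dw^{\nu-2}+\sigma^\nu,\qquad|\nabla^\nu V(y)[g,p^{\otimes(\nu-1)}]|\lesssim|g|\big(\sqrt D\,w^{\nu-2}+\sigma^{\nu-1}\big).$$
By (6.3), $|T_\nu|\lesssim Dw^{\nu-2}+\sigma^\nu$. Since $hw\le h\sigma\le1$, it follows that $h^\nu|T_\nu|\lesssim h^4Dw^2+h^2\sigma^2$.

In the same way, the remainders in (6.4) sum to $O(nh^4Dw^2+n(h\sigma)^r)$. Finally,
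$$nh^4D=(ht\sqrt D)(h^2\sqrt D)\le h^2\sigma^2+h^4D.$$
Inserting these bounds into (6.1) proves (6.2). ∎

Call $z$ *flat* if $|H_i-H_0|\le1$ for all $|i|\le2n$. Call it *good* if it is flat and no interval contained in $[-2n,2n]$ turns.

**Proposition 6.3.** *If $c_0$ and $c$ are small enough, then for every $x$ with $|\nabla V(x)|\le5\sqrt D$,*
$$\gamma\{v:(x,v)\text{ is not flat}\}\le e^{-t^2D},\qquad\gamma\{v:(x,v)\text{ is not good}\}\le1/16 .$$

*Proof.* From $t\le c_0\Lambda^{-1/2}$ we get $wht\sqrt D\le c_0\beta^{1/(r+1)}\le c_0$. Hence
$$n(ht\sqrt D)^r=(ht\sqrt D)^{r+1}/\beta\le c_0.$$
From (4.1) we get $hw^2\le c$, $w^2h^4D\le c$ and $n(hw)^r\le h^3w^4\le c$. So $h\sigma\le1$, and the bound in (6.2) is at most one. Flatness therefore fails with probability at most $e^{-4\sigma^2}\le e^{-t^2D}\wedge\frac1{32}$.

With probability at least $31/32$, the ratio $|v|/\sqrt d$ lies between two universal positive constants. Since $t\le c_0\sqrt{d/D}$, Lemma 6.1 with $\tau=2t$ then excludes turns. ∎

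### 6.2 Index Selection and Regularity of the Leapfrog Kernel

Let $I_0$ be the block of size $n$ containing $0$.

**Lemma 6.4.** *If $z$ is good, then $I_0\subset\mathcal O$, and there is a probability measure $\chi$ on $\mathcal O$ such that*
$$R_{\mathcal O}(i,\cdot)\ge e^{-2}\chi\qquad\text{for all }i\in I_0 .$$
*Moreover, $\chi$ is a mixture of the laws $b_I$ over blocks $I$ of size $n$.*

*Proof.* The block of size $2n$ containing $0$ is admissible, so it lies in $\mathcal O$. If $|I'|\ge n$, then $b_{I'}$ is a mixture of the required kind. For multinomial selection take $\chi=b_{\mathcal O}$.

For biased progressive selection, iterate (2.2) from $I_0$ up to $\mathcal O$. This gives $R_{\mathcal O}(i,\cdot)=\lambda R_{I_0}(i,\cdot)+(1-\lambda)\chi$, where $\chi$ is such a mixture and $\lambda$ is the product of the factors $1-a$. Neither depends on $i\in I_0$. By flatness the first $a$ is at least $e^{-2}$, so $1-\lambda\ge e^{-2}$. ∎

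Let $Q(x,\cdot)$ be the law of $x_j$ when $x_0=x$ and $v_0\sim\gamma$. It is also the law of $x_{-j}$.

**Lemma 6.5.** *There is a universal $C_1$ such that, for all $x,y$ and all Borel $B$,*
$$Q(y,B)\ge Q(x,B)^2\,e^{-C_1|x-y|^2/t^2}.$$

This is a Harnack inequality of the type introduced in [Wa]. The proof, in Appendix B, uses the one-shot map of [BE, CGJ]; see [BMW] for related Rényi bounds.

## 7. Proof of Theorem 4.1

It remains to prove Proposition 5.1. Let $\Omega=\{|\nabla V|\le4\sqrt D\}$, so that $\pi(\Omega^c)\le e^{-3D}$. By volume preservation, every $U\ge0$ satisfies
$$\int_{\{z\text{ flat}\}}U\circ\mathsf T^j\,d\widehat\Pi\le e\int U\,d\widehat\Pi .\tag{7.1}$$

### 7.1 Analysis of the Leapfrog Kernel

**Lemma 7.1.** *There is a universal $c_1\in(0,1)$ such that, if $0\le L\le D$ and $\pi(B)\le e^{-L}$, then*
$$\int_BQ(x,B)\,\pi(dx)\lesssim e^{-(1+c_1\theta)L}.$$

*Proof.* The claim is trivial when $\theta L$ is bounded, so assume that $\theta L$ exceeds a large universal constant. Set
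$$\alpha=\frac1{4(2+C_1)},\qquad\delta=\alpha t\sqrt{\theta L}\le\sqrt D,\qquad E=\{x\in\Omega:Q(x,B)\ge e^{-\alpha^2\theta L}\}.$$
Let $y\in E^\delta$. Then $|\nabla V(y)|\le5\sqrt D$. By Lemma 6.5 and $t^2D\ge\theta L$,
$$Q(y,B)\ge e^{-(2+C_1)\alpha^2\theta L}=e^{-\alpha\theta L/4}\ge2e^{-t^2D}.$$
By Proposition 6.3, flat points account for at least half of $Q(y,B)$. Integrating over $y\in E^\delta$ and using (7.1) gives
$$\pi(E^\delta)\le b:=2e\cdot e^{-L+\alpha\theta L/4}.$$
Since $L$ is large, $b=F(-u)$ for some $u\ge\sqrt L$. For $a\ge0$ we have $F(-u-a)\le e^{-ua}F(-u)$. So (2.3) yields
$$\pi(E)\le F(-u-\delta/\sqrt\kappa)\le b\,e^{-\delta\sqrt{L/\kappa}}=b\,e^{-\alpha\theta L}.$$
The integral in the statement is at most $\pi(E)+e^{-\alpha^2\theta L}\pi(B)+e^{-3D}$. The claim follows with $c_1=\alpha^2$. ∎

**Lemma 7.2.** *If $\pi(A)=s=e^{-L}\in[e^{-D},1/2]$, then*
$$\Pi\big(z\text{ good},\ \mathbf 1_A(x_0)\ne\mathbf 1_A(x_j)\big)\gtrsim s\,(1\wedge\sqrt{\theta L}).$$

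*Proof.* We use the standard three-set argument. Let
$$A_1=\{x\in A\cap\Omega:Q(x,A^c)<\tfrac18\},\qquad A_2=\{y\in A^c\cap\Omega:Q(y,A)<\tfrac18\},$$
and let $A_3=(A_1\cup A_2)^c$. By Lemma 6.5, ${\rm dist}(A_1,A_2)\gtrsim t$.

Suppose $\pi(A_3)<s/4$. Then $\pi(A_1)$ and $\pi(A_1\cup A_3)$ lie in $[3s/4,5s/4]$, where $(F^{-1})'\lesssim1/(s\sqrt L)$. By (2.3),
$$\sqrt\theta\lesssim F^{-1}(\pi(A_1\cup A_3))-F^{-1}(\pi(A_1))\lesssim\frac{\pi(A_3)}{s\sqrt L}.$$
In either case $\pi(A_3)\gtrsim s(1\wedge\sqrt{\theta L})$. The same bound holds for $A_3\cap\Omega$, because $s\sqrt\theta\ge e^{-2D}$ and $D$ is large. Given $x_0\in A_3\cap\Omega$, the event in the statement has probability at least $\frac18-\frac1{16}$. ∎

### 7.2 Analysis of the NUTS Kernel

*Proof of Proposition 5.1.* Write $\pi(A)=s=e^{-L}$ and $\psi=P\mathbf 1_A$. The function $a(\lambda)=\pi(\psi>\lambda)/s$ is a probability density on $[0,1]$. Jensen's inequality, applied to the second summand of $\eta$, gives
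$$\eta(s)-\mathcal K(\psi)\ge s\int_0^1a\log a\,d\lambda .$$
Since $\eta(s)\le2sL$, it suffices to prove
$$\int_0^1a\log a\,d\lambda\gtrsim\theta L.\tag{7.2}$$
We distinguish two cases, separated by a large universal constant $C_0$ chosen in Case 2.

**Case 1: $\theta L\le C_0$.** Let
$$U(z,\omega)=\sum_lR_{\mathcal O}(0,l)\big(\mathbf 1_A(x_0)-\psi(x_l)\big)^2 .$$
By reversibility, $\int U\,d\widehat\Pi=s-\pi(\psi^2)$. If $z$ is good and $j\in I_0$, Lemma 6.4 gives
$$U+U\circ\mathsf T^j\ge e^{-2}\sum_l\chi(l)\Big[\big(\mathbf 1_A(x_0)-\psi(x_l)\big)^2+\big(\mathbf 1_A(x_j)-\psi(x_l)\big)^2\Big]\ge\frac{\big(\mathbf 1_A(x_0)-\mathbf 1_A(x_j)\big)^2}{2e^2}.$$
The event $j\in I_0$ has probability $1/2$ and is independent of $z$. Integrating, and using (7.1) and Lemma 7.2, we find
$$s-\pi(\psi^2)\gtrsim s(1\wedge\sqrt{\theta L}).$$
On the other hand,
$$\int_0^1|a-1|\,d\lambda\ge\int_0^1(1-2\lambda)a\,d\lambda=1-\frac{\pi(\psi^2)}s.$$
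Pinsker's inequality now gives (7.2).

**Case 2: $\theta L>C_0$.** Let $u=e^{-c_1\theta L/4}$ and $B=\{\psi>u\}$. By Markov's inequality, $\pi(B)\le e^{-L'}$ with $L'=(1-c_1\theta/4)L$. Define
$$\mathcal E=\big\{z:\ x_0\in B,\text{ and either }z\text{ is not flat, or }x_j\in B,\text{ or }x_{-j}\in B\big\}.$$
We have $(1+c_1\theta)L'\ge(1+c_1\theta/2)L$. So Proposition 6.3 and Lemma 7.1 give
$$\Pi(\mathcal E)\lesssim e^{-3D}+e^{-L'-t^2D}+e^{-(1+c_1\theta)L'}\lesssim s\,e^{-c_1\theta L/2}.\tag{7.3}$$

Take any block $I$ of size $n$, anywhere on the trajectory. Pair each $l\in I$ with the unique $l'\in I$ such that $|l-l'|=j$. If $x_l\in B$ and $z_l\notin\mathcal E$, then $x_{l'}\notin B$ and $b_I(l)\le e\,b_I(l')$. Therefore
$$1\le b_I\{l:z_l\in\mathcal E\}+(1+e)\,b_I\{l:x_l\notin B\}.$$
This inequality is inherited by mixtures. By Lemma 6.4, for good $z$,
$$e^{-2}\le\mathbb P(z_J\in\mathcal E\mid z,\omega)+4\,\mathbb P(x_J\notin B\mid z,\omega).$$
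Integrate against $\widehat\Pi$ over $\{x_0\in A,\ z\text{ good}\}$, a set of measure at least $\frac{15}{16}(s-e^{-3D})\ge s/2$. By Lemma 2.1,
$$\frac s{2e^2}\le\Pi(\mathcal E)+4\int_{B^c}\psi\,d\pi .$$
If $C_0$ is large, (7.3) gives $\Pi(\mathcal E)\le s/(4e^2)$. Hence
$$\int_0^ua\,d\lambda=\frac{\pi(\psi\wedge u)}s\ge\frac1s\int_{B^c}\psi\,d\pi\ge\frac1{16e^2}.$$
The data processing inequality for the partition $\{[0,u],(u,1]\}$ now yields
$$\int_0^1a\log a\,d\lambda\ge\frac{\log(1/u)}{16e^2}-\log2=\frac{c_1\theta L}{64e^2}-\log2 .$$
For large $C_0$ this implies (7.2). Proposition 5.1, and with it Theorem 4.1, is proved. ∎

**Remark 7.1.** For smaller step sizes, less regularity suffices. Replace (2.4) by the smoothness assumptions of [CGJ, Ba]: $V\in C^3$, $\|\nabla^2V\|\le1$, and (2.5) with some $w\ge1$. Then Theorem 4.1 holds with $\Lambda=w^2D/d$, under the step size condition $h\le cw^{-1}D^{-3/4}$.

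Only the flatness estimate needs a new proof. The event $|v_0|\le4\sqrt D$ has probability at least $1-e^{-4D}$. On it, (6.1), Lemma 6.1 and $|\zeta_i|\le w|hp_i|^3$ give $|H_l-H_0|\lesssim wh^2D^{3/2}\le c^2$ for $|l|\le2n$.

## 8. Proof of Theorem 4.2

Let $X_k$ be the chain and $S_k=|X_k|^2/d$. By Chebyshev's inequality, $\mathbb P(S_0>0.6)\le C/d$ and $\pi(|x|^2\le0.9d)\le C/d$. It therefore suffices to bound the probability that $S$ exceeds $0.9$.

Consider one transition, and put $\Delta=H_J-H_0$. Here $\zeta_i=0$ and $g_i=x_i$, so (6.1) reads
$$|x_J|^2-|x_0|^2=8\Delta/h^2.\tag{8.1}$$
Lemma 2.1 gives $R_{\mathcal O}(0,l)\le e^{-(H_l-H_0)}$. Consequently
$$\mathbb E[e^\Delta\mid z,\omega]\le|\mathcal O|.\tag{8.2}$$

**Part 1.** By Jensen's inequality, $\mathbb E\Delta_+\le\log(1+N)$. So $\mathbb E(S_k-S_0)_+\le8k\log(2N)/(h^2d)$, and Markov's inequality concludes the proof.

**A high-probability event.** Suppose $\mathsf B\le d$. At most $d$ transitions are completed, and each has $|\mathcal O|\le2d$. Use (8.2), Gaussian tail bounds and a union bound over the first $d$ transitions. With probability at least $1-C/d$, we have $S_0\le0.6$ and every completed transition satisfies
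$$\Delta\le3\log d,\qquad d/2\le|v_0|^2\le2d,\qquad(x_0\cdot v_0)^2\le6|x_0|^2\log d .\tag{8.3}$$
Consider such a transition with $|x_0|^2\le d$. Let $\ell\ge|\mathcal O|-1\ge|J|\vee1$ be its cost, and let $\delta=|x_J|^2-|x_0|^2$. By (8.1),
$$\delta\le24h^{-2}\log d.\tag{8.4}$$

**Part 3.** If $h<2$, define $\phi$ by $\cos\phi=1-h^2/2$. Then
$$x_i=\cos(i\phi)\,x_0+h\,\frac{\sin(i\phi)}{\sin\phi}\,v_0 .$$
Since $|\sin(i\phi)/\sin\phi|\le|i|$, (8.3) gives
$$\delta\le J^2h^2|v_0|^2+2|J|h\,|x_0\cdot v_0|\le3J^2h^2d+6\log d .$$
Combine this with (8.4), bounding a minimum by a geometric mean:
$$\delta\le6\log d+|J|\sqrt{72\,d\log d}\le C\ell\sqrt{d\log d}.$$
For $h\ge2$ the same bound follows from (8.4) alone. It involves neither $h$ nor $N$. If $\mathsf B\le c\sqrt{d/\log d}$ with $c$ small, induction over the completed transitions shows that $S$ stays below $0.9$.

**Part 2.** If $|x_0|^2\le d$ and $d/2\le|v_0|^2\le2d$, then $|\mathcal O|\ge1/(60h)$. For $h\le1/30$ this follows from $Nh\ge1$ and Lemma 6.1 with $\tau=1/30$. For larger $h$ it is trivial. Thus $\ell\ge1/(120h)$.

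If $\mathsf B\le c/h$, then with probability at least $1-C/d$ not even the first transition is completed. Otherwise $\mathsf B\le chd/\log d\le d$, and (8.4) gives $\delta\le C\ell h^{-1}\log d$. The same induction keeps $S$ below $0.9$. ∎

## Appendix A. Proofs of the Results in Section 2

*Proof of Lemma 2.1* (see also [DGKSV]). Detailed balance is clear for multinomial selection. For (2.2) we use induction on $|I|$. If $i$ and $l$ lie in the same half, the claim follows from the inductive hypothesis. Otherwise
$$e^{-H_i}R_I(i,l)=\frac{e^{-H_i-H_l}}{W(I')\vee W(I'')},$$
which is symmetric.

Let $q_l(z,\omega)=R_{\mathcal O}(0,l)$. For $l\in\mathcal O$, the orbit of $\mathsf T^l(z,\omega)$ is $\mathcal O-l$. Hence
$$e^{-H_0}q_l(z,\omega)=e^{-H_l}q_{-l}(\mathsf T^l(z,\omega)),$$
and both sides vanish if $l\notin\mathcal O$. The map $\mathsf T^l$ preserves the product of Lebesgue and counting measure. Changing variables and summing over $l$ proves $\widehat\Pi$-reversibility. Projecting onto positions gives the last claim. ∎

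*Proof of Lemma 2.2.* By (2.4),
$$\|\nabla^3V(x)[u,\cdot,\cdot]\|_{\rm F}^2=\int|\nabla^3V(x)[u,\cdot,v]|^2\,\gamma(dv)\le w^2|u|^2,$$
which gives (2.5).

For the tail bound we follow [Ne]. Since $\nabla^2V\preceq I$, for every $y$,
$$1=\int e^{V(x)-V(x-y)}\,\pi(dx)\ge\int e^{y\cdot\nabla V-|y|^2/2}\,d\pi .$$
Multiply by $e^{|y|^2/2}$ and average over $y\sim\mathcal N(0,I/2)$. This gives $\int e^{|\nabla V|^2/4}d\pi\le2^{d/2}$. By Markov's inequality, $\pi(|\nabla V|>4\sqrt D)\le2^{d/2}e^{-4D}\le e^{-3D}$. ∎

## Appendix B. Proof of Lemma 6.5

Put $\tau=jh=t/2$. Since $t\le c_0/w$, we have $\tau\le1/4$ and $w\tau^3\le1$. Let $Z_i=\partial x_i/\partial v_0$. By (2.1),
$$Z_i=ihI-h^2\sum_{l<i}c_{il}\nabla^2V(x_l)Z_l .\tag{B.1}$$
Hence $\|Z_i\|\le2\tau$ for $0\le i\le j$, and $\|Z_j-\tau I\|\le\tau^3$. In the same way, $\|\partial x_i/\partial x_0\|\le2$.

It follows that $v\mapsto x_j(y,v)$ is a diffeomorphism. So there is a $C^1$ map $\varphi$ with
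$$x_j(y,v+\varphi(v))=x_j(x,v),\qquad|\varphi(v)|\le3|x-y|/\tau .$$
Up to step $j$, the positions of the trajectories started from $(x,v)$ and $(y,v+\varphi(v))$ differ by at most $8|x-y|$. Denote their velocity derivatives by $Z_i$ and $Z_i'$. Subtracting the two copies of (B.1) and using (2.5),
$$\max_i\|Z_i-Z_i'\|_{\rm F}\le\frac{\tau^2}2\Big(\max_i\|Z_i-Z_i'\|_{\rm F}+16w\tau|x-y|\Big).$$
So this maximum is at most $9w\tau^3|x-y|$. Since $\nabla\varphi=(Z_j')^{-1}(Z_j-Z_j')$,
$$\|\nabla\varphi\|\le\frac{2\tau^2}{1-\tau^2}\le\frac12,\qquad\|\nabla\varphi\|_{\rm F}\le10w\tau^2|x-y|\le\frac{10|x-y|}\tau .$$
In particular ${\rm id}\pm\varphi$ are diffeomorphisms, and $\gamma(({\rm id}\pm\varphi)(E))=\int_E\ell_\pm\,d\gamma$, where
$$\ell_\pm=e^{\mp v\cdot\varphi-|\varphi|^2/2}\det(I\pm\nabla\varphi).$$
The power series for the logarithm gives $\det(I-(\nabla\varphi)^2)\ge\exp(-2\|\nabla\varphi\|_{\rm F}^2)$. Therefore $\ell_+\ell_-\ge e^{-C_1|x-y|^2/t^2}$ for a universal $C_1$.

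Take $E=\{v:x_j(x,v)\in B\}$. Then $\gamma(E)=Q(x,B)$ and $\int_E\ell_+\,d\gamma=Q(y,B)$. By the Cauchy–Schwarz inequality,
$$Q(x,B)^2e^{-C_1|x-y|^2/t^2}\le\Big(\int_E\sqrt{\ell_+\ell_-}\,d\gamma\Big)^2\le Q(y,B)\int\ell_-\,d\gamma=Q(y,B).\qquad∎$$

## References

- [Ba] K. Balasubramanian. A profile-separation framework for quantitative convergence of No-U-Turn samplers. arXiv:2608.06336.
- [Be] M. Betancourt. A conceptual introduction to Hamiltonian Monte Carlo. arXiv:1701.02434.
- [BE] N. Bou-Rabee, A. Eberle. Mixing time guarantees for unadjusted Hamiltonian Monte Carlo. *Bernoulli* 29 (2023).
- [BL] D. Bakry, M. Ledoux. Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. *Invent. Math.* 123 (1996).
- [BMW] N. Bou-Rabee, S. Mitra, A. Wibisono. Tail-sensitive KL and Rényi convergence of unadjusted Hamiltonian Monte Carlo via one-shot couplings. Preprint, 2026.
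- [Bo] N. Bou-Rabee. Breaking resonance: square-root acceleration for Metropolis-adjusted randomized Hamiltonian Monte Carlo. arXiv:2611.32322.
- [BO] N. Bou-Rabee, S. Oberdörster. Mixing of the No-U-Turn Sampler and the geometry of Gaussian concentration. arXiv:2410.06978.
- [BPRSS] A. Beskos, N. Pillai, G. Roberts, J. M. Sanz-Serna, A. Stuart. Optimal tuning of the hybrid Monte Carlo algorithm. *Bernoulli* 19 (2013).
- [CDWY] Y. Chen, R. Dwivedi, M. Wainwright, B. Yu. Fast mixing of Metropolized Hamiltonian Monte Carlo: benefits of multi-step gradients. *J. Mach. Learn. Res.* 21 (2020).
- [CGJ] Y. Chen, K. Gatmiry, M. Jiang. When does Metropolized Hamiltonian Monte Carlo provably outperform Metropolis-adjusted Langevin algorithm? arXiv:2304.04724.
- [CRR] O. Christensen, G. Roberts, J. Rosenthal. Scaling limits for the transient phase of local Metropolis–Hastings algorithms. *J. R. Stat. Soc. B* 67 (2005).
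- [DGKSV] A. Durmus, S. Gruffaz, M. Kailas, E. Saksman, M. Vihola. On the convergence of dynamic implementations of Hamiltonian Monte Carlo and No U-Turn Samplers. arXiv:2307.03460.
- [FMS] M. Fathi, D. Mikulincer, Y. Shenfeld. Transportation onto log-Lipschitz perturbations. *Calc. Var. PDE* 63 (2024).
- [GKGDT] S. Gruffaz, K. Kim, F. Guehtar, H. Duval-Decaix, P. Trautmann. A theoretical comparison of No-U-Turn Sampler variants. arXiv:2603.18640.
- [HG] M. Hoffman, A. Gelman. The No-U-Turn Sampler. *J. Mach. Learn. Res.* 15 (2014).
- [HLW] E. Hairer, C. Lubich, G. Wanner. *Geometric Numerical Integration.* Springer, 2006.
- [JLM] B. Jourdain, T. Lelièvre, B. Miasojedow. Optimal scaling for the transient phase of Metropolis Hastings algorithms: the longtime behavior. *Bernoulli* 20 (2014).
- [KOS] J. Kuntz, M. Ottobre, A. Stuart. Non-stationary phase of the MALA algorithm. *Stoch. PDE Anal. Comput.* 6 (2018).
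- [LS] L. Lovász, M. Simonovits. Random walks in a convex body and an improved volume algorithm. *Random Structures Algorithms* 4 (1993).
- [LST] Y. T. Lee, R. Shen, K. Tian. Lower bounds on Metropolized sampling methods for well-conditioned distributions. *NeurIPS* 2021.
- [Mo] R. Montenegro. Sharp edge, vertex, and mixed Cheeger inequalities for finite Markov kernels. *Electron. Commun. Probab.* 12 (2007).
- [MP] B. Morris, Y. Peres. Evolving sets, mixing and heat kernel bounds. *Probab. Theory Related Fields* 133 (2005).
- [MV] O. Mangoubi, N. Vishnoi. Dimensionally tight bounds for second-order Hamiltonian Monte Carlo. *NeurIPS* 2018.
- [Ne] J. Negrea. PhD thesis, University of Toronto, 2022.
- [O1] S. Oberdörster. On accelerated mixing of the No-U-turn Sampler. arXiv:2507.13259.
- [O2] S. Oberdörster. High-probability uniform mixing via Dobrushin contraction and accelerated Hamiltonian Monte Carlo. arXiv:2611.21305.
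- [Wa] F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. *Probab. Theory Related Fields* 109 (1997).
- [ZAC] M. S. Zhang, J. Altschuler, S. Chewi. Algorithmic warm starts for Hamiltonian Monte Carlo. arXiv:2603.22741.
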